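\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage[margin=2.1cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\cc{\mathfrak c}
\def\lv{\mathfrak l}
\def\C{\mathbb C}
\def\OO{\mathcal O}
\def\Z{\mathcal Z}
\def\p{\partial}
\def\ex{{\bullet}\,}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\newcolumntype{M}{>{$}l<{$}}

\begin{document}

\title{The symmetric invariants of centralizers in type E}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{17B35, 17B08, 13A50, 14E18}
\keywords{symmetric invariant, centralizer, polynomial algebra, Kazhdan--Lusztig map, simple singularity}

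\begin{abstract}
Let $\g$ be a complex simple Lie algebra of type $E_6$, $E_7$ or $E_8$, and let $\g^e$ be the centralizer of a nilpotent element $e$. Premet asked whether the algebra ${\rm S}(\g^e)^{\g^e}$ is polynomial. We answer this question for each of the $136$ nilpotent orbits. The answer is negative for exactly $4$ orbits of $E_6$, $8$ orbits of $E_7$ and $28$ orbits of $E_8$. For every orbit we also describe ${\rm S}(\g^e)^{\g^e}$, up to a finite free base change, as the algebra of invariants of an explicit unipotent group. This group acts on the leading coefficients of one-parameter deformations of the simple surface singularity attached to $\g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a simple Lie algebra of rank $\ell$ over $\C$, with adjoint group $G$, and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple of $\g$. We study the algebra
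$$Y_e:={\rm S}(\g^e)^{\g^e}$$
of symmetric invariants of the centralizer of $e$. By Duflo's theorem it is isomorphic to the center of the enveloping algebra of $\g^e$. For $e=0$ it is a polynomial algebra by Chevalley's theorem. Premet asked whether this remains true for every $e$; see \cite[Conjecture 0.1]{PPY}.

\subsection{}
We begin with what is known. The Killing form identifies $\g^f$ with $(\g^e)^*$. For $q$ in $\C[\g]^G$, let ${}^eq\in Y_e$ be the lowest term of the restriction of $q$ to the Slodowy slice $e+\g^f$.

\begin{theorem}[\cite{Y1,dG,CM}, {\cite[Corollary 2.3]{PPY}}]\label{tindex}
The index of $\g^e$ is $\ell$. Both $Y_e$ and the subalgebra generated by the elements ${}^eq$ have transcendence degree $\ell$.
\end{theorem}

A linear form on $\g^e$ is \emph{regular} if its stabilizer has dimension $\ell$, and \emph{singular} otherwise.

\begin{theorem}[{\cite[Theorem 0.3]{PPY}}]\label{tppy}
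Suppose that $\C[\g]^G$ has homogeneous generators $q_1,\dots,q_\ell$ with ${}^eq_1,\dots,{}^eq_\ell$ algebraically independent, and that the singular forms have codimension at least $2$. Then $Y_e=\C[{}^eq_1,\dots,{}^eq_\ell]$.
\end{theorem}

Panyushev, Premet and Yakimova obtained a positive answer in types $A$ and $C$, and for the minimal orbit outside $E_8$. Yakimova \cite{Y2} showed that the minimal orbit of $E_8$ is a counterexample. Charbonnel and Moreau \cite{CM1} gave a criterion which dispenses with the second hypothesis of Theorem \ref{tppy}. They applied it to many orbits, including some of $E_6$, and they found a counterexample in $D_7$. The sequel \cite{CM2} is devoted to the converse of their criterion.

These criteria say nothing about polynomiality when the first hypothesis of Theorem \ref{tppy} fails. As far as we know, Yakimova's example is the only published negative case in type $E$.

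\subsection{}
Our main result settles the question in type $E$. Orbits are named by their Bala--Carter labels.

\begin{theorem}\label{tmain}
Let $\g$ be of type $E_6$, $E_7$ or $E_8$. Then ${\rm S}(\g^e)^{\g^e}$ is a polynomial algebra if and only if the orbit of $e$ is \emph{not} one of the following.
\begin{itemize}
\item[$E_6$:] $2A_1$, $A_2{+}A_1$, $2A_2$, $A_3$.
\item[$E_7$:] $2A_1$, $(3A_1)''$, $A_2{+}A_1$, $2A_2$, $A_3$, $(A_3{+}A_1)''$, $A_4$, $(A_5)''$.
\item[$E_8$:] $A_1$, $2A_1$, $3A_1$, $A_2$, $A_2{+}A_1$, $A_2{+}2A_1$, $A_2{+}3A_1$, $2A_2$, $2A_2{+}A_1$, $A_3$, $A_3{+}A_1$, $A_3{+}A_2$, $D_4(a_1)$, $D_4(a_1){+}A_1$, $A_4$, $A_4{+}A_1$, $A_4{+}2A_1$, $A_4{+}A_2$, $D_4$, $D_4{+}A_1$, $D_5(a_1)$, $D_5(a_1){+}A_1$, $A_5$, $E_6(a_3)$, $D_5$, $E_6(a_1)$, $D_6$, $E_6$.
\end{itemize}
\end{theorem}

In particular, $Y_e$ is polynomial whenever $G^e$ has rank at most one. Theorem \ref{tmain} comes from a description of $Y_e$ which covers the exceptions as well. In Section \ref{stype} we attach to each orbit an affine space $M$ with explicit locally nilpotent vector fields. Let $Y_M$ be the algebra of polynomial functions on $M$ killed by these fields.

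\begin{theorem}\label{tstruct}
There are a graded polynomial subalgebra $B$ of $Y_M$ and a finite free extension $\widetilde B$ of $B$, which is again a graded polynomial algebra, such that
$$Y_e\simeq Y_M\otimes_B\widetilde B .$$
Moreover, $Y_e$ is polynomial if and only if $Y_M$ is.
\end{theorem}

For $22$ of the $40$ exceptions, $Y_M$ is a polynomial algebra over the algebra of joint covariants of some binary forms. These are a quadratic and a linear form for the orbit $2A_2$ of $E_6$, and a quartic and a cubic for Yakimova's example.

\subsection{}
We now fix the notation and explain the strategy. Let $\h$ be a Cartan subalgebra, $\Phi$ the root system and $W$ the Weyl group. Let $\chi=(q_1,\dots,q_\ell)\colon\g\to\cc=\h/W$ be the adjoint quotient, and set
$$\Delta:=\prod_{\alpha\in\Phi}\alpha,\qquad d_e:=\tfrac12(\dim\g^e-\ell),\qquad \OO:=\C[[t]].$$
The space of arcs of an affine space $M$ is denoted by $M_\infty$. A \emph{general} point is one outside a suitable countable union of proper closed subsets.

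Let $\Z_e$ be the closure of $\chi(e+t\g(\OO))$ in $\cc_\infty$. We first show that $Y_e$ is integral over $\C[\Z_e]$. So $Y_e$ can be computed, up to a finite cover, from any parametrization of $\Z_e$ with the same integrality property. We then locate the divisors along which this cover can ramify. In type $E$, an arc in $\cc$ is a one-parameter deformation of a simple surface singularity. We parametrize $\Z_e$ by normal forms for these deformations, in the manner of Tate's algorithm \cite{Ta}.

The geometry of the sets $\Z_e$ is due to Kazhdan and Lusztig \cite{KL}, Goresky, Kottwitz and MacPherson \cite{GKM}, and Yun \cite{Yu}. We also rely on a flatness theorem of Bouthier, Kazhdan and Varshavsky \cite{BKV} and on Lusztig's tables \cite{Lu}. Equations for $\Z_e$ appear as constraints on local Hitchin bases in \cite{CDT} for $E_6$, and in \cite{BK,BDDP} for type $D$. The criteria of \cite{CM1,CM2} are not used, and no computer is needed.

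Section \ref{salg} collects the commutative algebra. Section \ref{sarc} deals with arcs and is valid in every type. The normal forms are given in Section \ref{stype}. Theorem \ref{tstruct} is proved in Section \ref{sstruct}, and Theorem \ref{tmain} in Section \ref{smain}.

\section{Some results on commutative algebra}\label{salg}

\subsection{}\label{ssder}
Let $S$ be a polynomial algebra over $\C$, and let $D_1,\dots,D_k$ be locally nilpotent derivations of $S$, linearly independent over $S$. Their common kernel $Y$ is factorially closed in $S$. We assume that it has transcendence degree $n:=\dim S-k$. Let $\mathcal Q$ be the cokernel of the map $\Omega^1_S\to S^k$ given by the $D_i$. Its support $\Sigma$ is the set of points where the $D_i$ are linearly dependent. The next lemma is a variant of an argument of Ooms and Van den Bergh \cite{OV}.

\begin{lemma}\label{lneg}
If $Y$ is a polynomial algebra, then $\mathcal Q$ has projective dimension at most $2$. In particular, every irreducible component of $\Sigma$ has codimension at most $2$.
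\end{lemma}

\begin{proof}
Write $Y=\C[f_1,\dots,f_n]$. Suppose that a prime element $p$ of $S$ divides $df_1\wedge\dots\wedge df_n$. Then the $f_i$ are algebraically dependent modulo $p$. So $p$ divides a nonzero element of $Y$, whence $p\in Y$ and $pS\cap Y=pY$. Thus the hypersurface $p=0$ of $\Spec S$ dominates the hypersurface $p=0$ of $\Spec Y$. As $p$ is a reduced equation of both, $(f_1,\dots,f_n)$ is a submersion at a general point of the first one. This is a contradiction.

Hence $\Omega^1_S/\sum S\,df_i$ is torsion free. Comparing ranks, we see that the sequence
$$0\to S^n\to\Omega^1_S\to S^k\to\mathcal Q\to0$$
is exact. The last assertion follows from the Auslander--Buchsbaum formula.
\end{proof}

\begin{lemma}\label{lpos}
Suppose that $S=R\otimes{\rm S}(V)$ with $R$ a polynomial algebra, and that the $D_i$ are $R$-linear and send $V$ into $R$. Let $N$ be the kernel of the resulting map $R\otimes V\to R^k$. If $N$ is free, then $Y$ is a polynomial algebra. This is the case if $N$ has rank at most $1$, or if $\dim R\le2$.
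\end{lemma}

\begin{proof}
The quotient of $R\otimes V$ by $N$ is torsion free. So $N$ becomes a direct summand at each prime of height at most one of $R$, and there $Y$ coincides with ${\rm S}_R(N)$. If $N$ is free, then ${\rm S}_R(N)$ is the intersection of these localizations, so that $Y={\rm S}_R(N)$. The last assertion holds because $N$ is a second syzygy.
\end{proof}

\subsection{}
Let $S$ and $S'$ be positively graded polynomial algebras. Let $Y'$ be a factorially closed graded subalgebra of $S'$, and let $Y$ be a graded subalgebra of $S$ which is algebraically closed in $S$. Both are Krull rings. Suppose given a graded embedding $Y'\subset Y$ such that $Y$ is integral over $Y'$.

Let $B_1,B_2\subset Y'$ be generated by two disjoint subsets of a homogeneous coordinate system of $S'$, and set $B:=B_1\otimes B_2$. Denote by $\widetilde B_i$ and $\widetilde B$ the algebraic closures of $B_i$ and $B$ in $S$.

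\begin{prop}\label{pbase}
Suppose that the following conditions hold:
\begin{enumerate}
\item elements of $Y'$ which are coprime in $S'$ are coprime in $S$;
\item each prime of height one of $Y$ which is ramified over $Y'$ contains a nonzero element of $B_1$ or of $B_2$;
\item $\widetilde B_i$ is polynomial if $\dim B_i>2$.
\end{enumerate}
Then $\widetilde B$ is a polynomial algebra, finite and free over $B$, and $Y=Y'\otimes_B\widetilde B$. Moreover, $Y$ is polynomial if and only if $Y'$ is.
\end{prop}

\begin{proof}
Let $K'\subset K$ be the fraction fields of $Y'$ and $Y$. The minimal polynomial over $K'$ of an element of $\widetilde B_i$ has coefficients in $Y'$. They are algebraic over $B_i$, so they lie in $B_i$. Hence $\widetilde B_i$ is finite over $B_i$, and likewise $\widetilde B$ is finite over $B$. These algebras are normal and graded, and the maps from $\Spec S$ to their spectra have irreducible general fibers.

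If $\dim B_i\le1$, then $\widetilde B_i$ is polynomial. Suppose that $\dim B_i=2$. By (1), the preimage in $\Spec S$ of the vertex of $\Spec\widetilde B_i$ has codimension $2$, so its complement is simply connected. Therefore the complement of the vertex is simply connected. By Mumford's theorem \cite{Mu} the vertex is a smooth point, and $\widetilde B_i$ is polynomial.

By (2), there are nonzero $f_i\in B_i$ such that every ramified prime of height one contains $f_1f_2$. Since $K'$ is algebraically closed in the fraction field of $S'$, the extension $K/K'$ pulls back to a connected cover of $\Spec S'$. A prime divisor of $\Spec S'$ lies over a prime of height at most one of $Y'$. So by purity this cover is \'etale where $f_1f_2\ne0$. This open set is the product of an affine space and of $U_1\times U_2$, where $U_i:=\Spec B_i[f_i^{-1}]$. The cover thus comes from an \'etale cover of $U_1\times U_2$, and $K$ is generated by $K'$ and $\widetilde B$.

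The corresponding subgroup of $\pi_1(U_1)\times\pi_1(U_2)$ is the image of $\pi_1(\Spec S[(f_1f_2)^{-1}])$. The latter group is generated by loops around divisors. By (1), each such loop is sent into one of the two factors. So the subgroup is a product, and $\widetilde B=\widetilde B_1\otimes\widetilde B_2$. This is a polynomial algebra, hence it is free over $B$.

The algebra $S'\otimes_B\widetilde B$ is polynomial. Using a basis of $\widetilde B$ over $B$, we see that its intersection with $K$ is $Y'\otimes_B\widetilde B$. This algebra is therefore normal, with fraction field $K$, and it equals $Y$.

If $Y$ is polynomial, then $Y'$ is noetherian and regular by faithful flatness, hence polynomial. Conversely, suppose that $Y'$ is polynomial. The generators of $B$ are independent modulo $(Y'_+)^2$, so they belong to a coordinate system of $Y'$. Hence $Y$ is polynomial.
\end{proof}

\section{Arcs and models}\label{sarc}

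\subsection{}
The codimension of an irreducible closed subset of $\cc_\infty$ is the limit of the codimensions of its truncations. For $w\in W$ and $0<a\le1$, let $\h_a$ be the eigenspace of $w$ for the eigenvalue $e^{2\pi ia}$. Set
$$\h_w:=\bigoplus_at^a\h_a\otimes\OO,\qquad \Z_w:=\overline{\chi(\h_w)}\subset\cc_\infty .$$
An arc $c$ with $c(0)=0$ and $\Delta(c)\neq0$ lies in $\chi(\h_w)$ for a unique conjugacy class $w$, called its \emph{type}. Set
$$\delta(c):=\tfrac12\big(\val\Delta(c)-\rk(w-1)\big).$$
The next two lemmas also hold for reductive $\g$. The first one is essentially in \cite{GKM}.

\begin{lemma}\label{lcodim}
Let $\Z\subset\cc_\infty$ be irreducible and closed, with general point $c$ of type $w$. Then $\codim\Z\ge\ell+\delta(c)$, with equality if and only if $\Z=\Z_w$.
\end{lemma}

\begin{proof}
Over an algebraic closure of $\C(\Z)$, write the generic point as $\chi(\lambda)$ with $\lambda\in\h_w$. The tangent spaces of the truncations of $\Z$ are spanned by the vectors $d\chi_\lambda(\p\lambda)$, where $\p$ runs through the derivations of this field. They lie in the lattice $d\chi_\lambda(\h_w)$, whose colength is
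$$\tfrac12\val\Delta(c)+\sum_aa\dim\h_a=\ell+\delta(c).$$
Equality means that the $\p\lambda$ span every truncation of $\h_w$, that is, that $\lambda$ is generic in $\h_w$.
\end{proof}

Let $\gamma\in e+t\g(\OO)$ be such that $\chi(\gamma)$ has type $w$. Let $\xi$ be the class of $\gamma'(0)$ in $\g/[\g,e]=(\g^e)^*$, and let $j(\gamma)$ be the colength of the lattice $d\chi_\gamma(\g(\OO))$.

\begin{lemma}\label{lj}
\begin{enumerate}
\item[(i)] We have $j(\gamma)\ge d_e$, with equality if and only if $\xi$ is regular.
\item[(ii)] We have $j(\gamma)\le\delta(\chi(\gamma))$. If equality holds, then an element of $G(\OO)$ congruent to $1$ conjugates $\gamma$ into $\lv(\OO)$, where $\lv$ is a Levi subalgebra in whose Weyl group $w$ is elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Up to scalars, the maximal minors of $d\chi_\gamma$ are the Pfaffians of size $\dim\g-\ell$ of the form $\langle\gamma,[\,.\,,.\,]\rangle$; see \cite{Ko} and \cite[\S1]{PPY}. This form is the orthogonal sum of a unimodular form and of a form of rank $2d_e$ on $\g^e(\OO)$. The latter is congruent to $t\,\xi([\,.\,,.\,])$ modulo $t^2$, whence the assertion.

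(ii) The centralizer $\mathfrak t$ of $\gamma$ in $\g((t))$ identifies with $\h_w[t^{-1}]$. Its elements with integral eigenvalues form the lattice $\mathfrak t_0=\h_w+\h_1\otimes\OO$. Let $J$ be the lattice spanned by the gradients of the $q_i$ at $\gamma$. Then $J\subset\mathfrak t\cap\g(\OO)\subset\mathfrak t_0$. The colength of $J$ is $j(\gamma)$ in the middle lattice and $\delta(\chi(\gamma))$ in $\mathfrak t_0$. This gives the inequality.

In case of equality, $\h_1$ lies in $\g(\OO)$. It is spanned by commuting semisimple elements with eigenvalues in $\mathbb Z$, so it comes from a split torus of $G$ over $\OO$. Such a torus is conjugate to its reduction modulo $t$ by an element congruent to $1$. Take for $\lv$ the centralizer of this reduction.
\end{proof}

We have $\g(\OO)=\g^f(\OO)+[\g(\OO),\gamma]$, and $\Z_e$ is the closure of $\chi(e+t\g^f(\OO))$. By generic smoothness and Lemma \ref{lj}(i),
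$$\codim\Z_e=\ell+d_e .$$
The two lemmas then give $\Z_e=\Z_{w_e}$, where $w_e$ is the type of a general point of $\Z_e$. The map $e\mapsto w_e$ is the Kazhdan--Lusztig map \cite{KL}. We use the following known facts.

\begin{itemize}
\item[(F1)] The map $e\mapsto w_e$ is the map $\Psi$ tabulated in \cite[\S2]{Lu}; see \cite{Yu}. Its image contains every elliptic class \cite[2.8]{Lu}.
\item[(F2)] If $\gamma\in\g(\OO)$ and $\chi(\gamma)$ is general in $\Z_e$, then $e\in\overline{G\gamma(0)}$; see \cite{Yu}.
\item[(F3)] For a Borel subalgebra $\mathfrak b$, all truncations of the map $\chi\colon\mathfrak b+t\g(\OO)\to\cc_\infty$ are flat \cite[Theorem 3.4.7]{BKV}.
\end{itemize}

\begin{defi}
A nilpotent element $e'$ is \emph{adjacent} to $e$ if $\Z_{e'}\subset\Z_e$, $d_{e'}=d_e+1$, and $Ge$ meets a Levi subalgebra in whose Weyl group $w_{e'}$ is elliptic.
\end{defi}

\begin{prop}\label{psing}
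Let $D\subset(\g^e)^*$ be a prime divisor consisting of singular forms. Let $\Z$ be the closure of the image under $\chi$ of the set of $\gamma\in e+t\g(\OO)$ with $\xi\in D$. Then $\Z=\Z_{e'}$ for some $e'$ adjacent to $e$.
\end{prop}

\begin{proof}
The variety $Ge\cap\mathfrak b$ has pure codimension $\ell+d_e$ in $\mathfrak b$. So the $G(\OO)$-conjugates of our arcs which lie in $\mathfrak b+t\g(\OO)$ form a subset of codimension $\ell+d_e+1$. Take $\gamma$ general with $\xi\in D$. By (F3) and the two lemmas,
$$\ell+d_e+1\ge\codim\Z\ge\ell+\delta(\chi(\gamma))\ge\ell+j(\gamma)\ge\ell+d_e+1 .$$
Hence $\Z=\Z_w$ for some $w$, and we can assume that $\gamma\in\lv(\OO)$, with $w$ elliptic in the Weyl group of $\lv$. Let $L$ be the corresponding Levi subgroup and $T$ its connected center. The torus $T$ fixes $e$ and $\xi$.

We claim that $\xi$ is singular for $\lv^e$. Let $\mathfrak m$ be the sum of the nonzero weight spaces of $T$ in $\g^e$. It has even dimension, since opposite weight spaces of $\g$ are dual $\lv$-modules. The stabilizer $\mathfrak m_\xi$ is the kernel of an alternating form on $\mathfrak m$, so it has even dimension too. On the other hand, the tori such as $T$ form finitely many conjugacy classes under the identity component $G^e_0$ of $G^e$. As $\xi$ is general in $D$, the set $G^e_0.D^T$ is dense in $D$, and
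$$T_\xi D\subset\g^e.\xi+((\g^e)^*)^T .$$
The right-hand side has codimension $\dim\mathfrak m_\xi$. So $\dim\mathfrak m_\xi\le1$, whence $\mathfrak m_\xi=0$ and the claim.

By (F1) for $\lv$, the class $w$ is attached to a nilpotent element $e'$ of $\lv$. By (F2), $e'\in\overline{Le}$. By the claim and Lemma \ref{lj} applied to $\lv$, we have $\dim\lv^{e'}>\dim\lv^e$. The $L$-orbits in $Ge\cap\lv$ are open in $Ge\cap\lv$, so $e'\notin Ge$ and $d_{e'}\ge d_e+1$. Finally, $\Z_w$ is the closure of $\chi(e'+t\lv(\OO))$, so it is contained in $\Z_{e'}$. Comparing codimensions, we get $d_{e'}=d_e+1$ and $\Z=\Z_{e'}$.
\end{proof}

\subsection{}
We now consider other parametrizations of $\Z_e$.

\begin{defi}
A \emph{model} is an affine space $M$ with a polynomial map $\phi\colon M\times\C\to\cc$, such that $\phi(\,.\,,1)$ is dominant. Each coordinate of $M$ carries a positive \emph{degree} and a positive \emph{order}. We require that the coefficient of $t^n$ in $q_i(\phi(\,.\,,t))$ be homogeneous of degree $\deg q_i$ and of order $n$.

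Let $\Z_M$ be the closure of the image of the map $M_\infty\to\cc_\infty$, $v(t)\mapsto\phi(v(t),t)$. We say that $M$ is a \emph{model of $e$} if $\Z_M=\Z_e$.
\end{defi}

The basic example is $\g^f$, with $\phi(\xi,t)=\chi(e+t\xi)$. The order is then the standard degree, and the degree is half the Slodowy degree. For any model, treat $t$ as a constant and write
\begin{equation}\label{eomega}
\phi^*(dq_1\wedge\dots\wedge dq_\ell)=t^A\,\Omega_M+O(t^{A+1}),\qquad\Omega_M\neq0 .
\end{equation}
By generic smoothness, $\codim\Z_M=A$. By Lemma \ref{lj}(i), the zeros of $\Omega_{\g^f}$ are the singular forms.

For $q\in\C[\cc]$, let $\ini(q)\in\C[\Z_e]$ be the first coefficient of $q(c(t))$ which is not identically zero on $\Z_e$. Let $K_0$ be the algebraic closure in $\C(\Z_e)$ of the field generated by these functions. Let $Y_0$ be the set of elements of $K_0$ which are integral over $\C[\Z_e]$.

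Let $M$ be a model of $e$. On $M_\infty$ the function $\ini(q)$ depends only on $v(0)$. Since $\C(M)$ is algebraically closed in $\C(M_\infty)$, we get $K_0\subset\C(M)$. Let $K_M$ be the algebraic closure of $K_0$ in $\C(M)$, and set $Y_M:=K_M\cap\C[M]$. For $M=\g^f$ we have $\ini(q)={}^eq$, and $Y_M=Y_e$ by Theorem \ref{tindex}.

\begin{defi}
The model $M$ of $e$ is \emph{complete} if $Y_M$ is integral over $\C[\Z_e]$.
\end{defi}

\begin{lemma}\label{lmodel}
Let $M$ be a model of $e$.
\begin{enumerate}
\item[(i)] If some closed subscheme of $M_\infty$ is finite and dominant over $\Z_e$, then $M$ is complete.
\item[(ii)] If $M$ is complete, then $Y_M$ is the integral closure of $Y_0$ in $K_M$.
\item[(iii)] If $\Omega_M$ does not vanish along a prime divisor $D$ of $M$, then the valuation of $D$ is trivial on $K_0$ or has ramification index $1$ over $K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
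(i) Let $p\in Y_M$. The domain $\C[\Z_e][p]$ is algebraic over $\C[\Z_e]$, so each of its nonzero ideals meets $\C[\Z_e]$ nontrivially. Hence it embeds into the coordinate ring of the subscheme.

(ii) An element of $K_M$ which is integral over $\C[\Z_e]$ lies in $\C[M_\infty]\cap\C(M)=\C[M]$. Conversely, let $p\in Y_M$. The coefficients of its minimal polynomial over $\C(\Z_e)$ are algebraic over $K_0$ and integral over $\C[\Z_e]$. So they lie in $Y_0$.

(iii) Choose $r_1,\dots,r_\ell\in\C[\cc]$ with algebraically independent $\ini(r_i)$, and let $J$ be their Jacobian with respect to the $q_i$. Then $\Omega_M$ is the pullback of the volume form $d\ini(r_1)\wedge\dots\wedge d\ini(r_\ell)/\ini(J)$ of $K_0$. Suppose that $D$ induces a nontrivial valuation on $K_0$, with ramification index $\mu$. This valuation is divisorial. If the form has order $k$ there, its pullback has order $\mu(k+1)-1$ along $D$. This number is zero only if $\mu=1$.
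\end{proof}

\begin{prop}\label{pcomplete}
The model $\g^f$ is complete.
\end{prop}

\begin{proof}
Since $G^e/G^e_0$ is finite, it suffices to consider $p\in{\rm S}(\g^e)^{G^e}$. Define a regular function $\tilde p$ on $Ge\times\g$ by $\tilde p(ge,gv):=p(v\bmod[\g,e])$. The boundary of $Ge$ has codimension at least $2$, so $\tilde p$ is integral over $\C[\g\times\g]$. The function $\gamma\mapsto\tilde p(\gamma(0),\gamma'(0))$ is invariant under conjugation by arcs in $G$.

Let $\kappa$ be an algebraic closure of $\C(\g^f_\infty)$, and let $\gamma=e+t\xi(t)\in\g(\kappa[[t]])$ be the generic arc. Let $R$ be a valuation ring of $\kappa$ containing $\C[\Z_e]$. We must show that $p(\xi(0))\in R$.

Kostant's section gives $\gamma_0\in\g(R[[t]])$ with $\chi(\gamma_0)=\chi(\gamma)$. Tori over $\kappa((t))$ have trivial first cohomology, so $\gamma=g^{-1}\gamma_0$ for some $g\in G(\kappa((t)))$. The affine Grassmannian is ind-projective, so the point defined by $g$ extends to an $R$-point. As $R$ is local, this point lifts to some $g_1\in G(R((t)))$. Then $\gamma_1:=g_1^{-1}\gamma_0$ is conjugate to $\gamma$ under $G(\kappa[[t]])$, and it lies in $\g(R((t)))\cap\g(\kappa[[t]])=\g(R[[t]])$. Hence $p(\xi(0))=\tilde p(\gamma_1(0),\gamma_1'(0))$ is in $R$.
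\end{proof}

\begin{lemma}\label{lheight}
For a prime element $p$ of ${\rm S}(\g^e)$, the ideal $\mathfrak p:=p\,{\rm S}(\g^e)\cap Y_e$ has height at most one.
\end{lemma}

\begin{proof}
Let $\mathfrak t$ be a Cartan subalgebra of the centralizer of $(e,h,f)$. Choose a Chevalley involution equal to $-1$ on $\mathfrak t+\C h$. In $\g^{\mathfrak t}$, it sends $e$ to a nilpotent element with characteristic $-h$, hence to a conjugate of $e$. Composing it with an inner automorphism of $\g^{\mathfrak t}$, we get an automorphism $\sigma$ of $\g$ which fixes $e$ and equals $-1$ on $\mathfrak t$.

Suppose that $\mathfrak p\ne0$. Then $p$ divides an invariant, so it is a semi-invariant of $G^e_0$. Its weight is opposite to that of $\sigma(p)$, whence $p\,\sigma(p)\in Y_e$. This element lies in a prime of height one of the Krull ring $Y_e$. Every such prime is cut out by a prime element of ${\rm S}(\g^e)$, so this one is $\mathfrak p$ or $\sigma(\mathfrak p)$.
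\end{proof}

\begin{prop}\label{pcompare}
Let $M$ be a complete model of $e$. Suppose that each prime divisor along which $\Omega_M$ vanishes has an equation in $K_0$. Then there is an embedding $Y_M\subset Y_e$ over $Y_0$, preserving both gradings, such that $Y_e$ is integral over $Y_M$. Each prime of height one of $Y_e$ which is ramified over $Y_M$ is cut out by a divisor of singular forms.
\end{prop}

\begin{proof}
By Lemma \ref{lmodel}(ii), every valuation of $K_M$ above a prime of height one of $Y_0$ comes from a prime divisor of $M$. So $K_M/K_0$ is unramified at all these primes, by Lemma \ref{lmodel}(iii) and the hypothesis. The same is true of its Galois closure.

By Proposition \ref{pcomplete}, $Y_e$ is integral over $Y_0$. By Lemma \ref{lheight}, each prime divisor of $\g^f$ then lies over a prime of height at most one of $Y_0$. Hence the Galois closure pulls back to a cover of $\g^f$ which is unramified in codimension one. Such a cover is trivial, so $K_M$ embeds into $\C(\g^f)$ over $K_0$. The gradings are preserved because their Euler derivations extend uniquely from $K_0$. The remaining assertions follow from Lemma \ref{lmodel}(ii) and (iii).
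\end{proof}

\section{The models in type E}\label{stype}

From now on $\g$ has type $E$.

\subsection{}\label{ssmono}
Consider the following polynomials $F_0$, with the indicated degrees of $(x,y,z)$:
$$E_6\colon y^2+x^3+z^4,\ (4,6,3);\qquad E_7\colon y^2+x^3+xz^3,\ (6,9,4);\qquad E_8\colon y^2+x^3+z^5,\ (10,15,6).$$
Let $\mathcal L$ be the span of the first $0$, $2$, $3$ or (for $E_8$) $4$ monomials among $1,z,x,z^2$. Write $l=l_0+l_1z+l_2x+l_3z^2$ for its elements. In type $E_6$ with $\mathcal L\ne0$, we use the equivalent form $F_0=y^2+yz^2+x^3$. Let $\mathcal P$ be the space of polynomials
$$F=F_0+\sum_ia_iz^i+x\sum_ib_iz^i+x^2(c_0+c_1z)+y\,l,\qquad l\in\mathcal L,$$
where the sums contain all terms of degree less than $\deg F_0$. The degree of the coefficient of a monomial $\mu$ is $\deg F_0-\deg\mu$. The group $U$ of substitutions
\begin{equation}\label{esub}
(x,y,z)\longmapsto(x+\alpha z+\beta,\ y+u,\ z+\eta),\qquad u\in\mathcal L,
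\end{equation}
acts on $\mathcal P$. Its Lie algebra has a basis formed by $\p_x$, $z\p_x$, $\p_z$ and the $u\p_y$ with $u$ a monomial.

The stabilizer of $F_0$ is trivial, and the normal space to its orbit is the Jacobian algebra of $F_0$. As all degrees are positive, $\mathcal P$ is the product of $U$ and of any graded transversal slice. Such a slice is the base of the semiuniversal deformation of $F_0$, which is $\cc$ by the theorem of Brieskorn and Slodowy \cite{Sl}. So $\mathcal P\to\cc$ is a trivial $U$-bundle.

Assign a positive integer $n_\mu$ to each monomial $\mu$ of $F-F_0$, and the integer $0$ to those of $F_0$. The \emph{monomial model} with these orders is the map $\phi$ which multiplies the coefficient of $\mu$ by $t^{n_\mu}$ and projects to $\cc$.

For $D$ in the above basis, let $n_D$ be the largest increase of order from a monomial $\mu$ to the monomial $D\mu$. Then $t^{n_D}D$ defines a regular vector field on $M\times\C$ which kills $\phi$. Its value at $t=0$ retains only the arrows $\mu\mapsto D\mu$ along which the order increases by exactly $n_D$. We denote this value again by $D$, and we call these vector fields the \emph{fields} of the model. They are locally nilpotent. In all our models they are generically independent, and $\Sigma$ denotes the set where they are dependent.

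The pullback of $dq_1\wedge\dots\wedge dq_\ell$ to $\mathcal P$ is the contraction of a constant volume form with a basis of the Lie algebra of $U$. So \eqref{eomega} gives
\begin{equation}\label{ecodim}
\codim\Z_M=\sum_\mu n_\mu-\sum_Dn_D,\qquad\{\Omega_M=0\}=\Sigma .
\end{equation}
The fields kill every $\ini(q)$, and there are $\dim M-\ell$ of them. Hence \emph{$Y_M$ is their common kernel}.

A field which retains an arrow starting from a monomial of $F_0$ moves a coordinate by translation. We eliminate such a field by setting that coordinate to zero. If no field remains, then $M$ is reduced to $\C^\ell$, and $\phi$ multiplies suitable homogeneous coordinates of $\cc$ by powers of $t$. We then call the model \emph{free}.

\subsection{}\label{ssother}
Twelve orbits need one more step. Start from a free model, and let $\psi$ be a finite bihomogeneous map from an affine space $P$ to the space of some of its coordinates $v$. Substitute
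$$v=\psi(p)+t\,v'.$$
This gives a model with coordinates $p$ and $v'$ in place of $v$. Its codimension is larger by $\codim\psi(P)$. The vector fields $t\p_{p_i}-(\p\psi/\p p_i)\cdot\p_{v'}$ kill $\phi$. So the fields of the new model translate $v'$ by the image of $d\psi_p$. In the list below, we write the polynomial on the slice $c_0=c_1=0$ as $y^2+x^3+x\,b(z)+a(z)$.

\begin{itemize}
\item[(M1)] For $(A_5)'$ in $E_7$, start from $E_6(a_3)$ and take for $P$ the graph $b_0=c_0^2/4$. For $D_7$ in $E_8$, start from $E_8(a_5)$ and take the graph $a_1=a_3^2/4$. These two models are free.
\item[(M2)] Start from $E_8(a_7)$, where $a=z^5+a_3z^3+\dots+a_0$. Let $P$ be the space of factorizations $a=\prod Q_i^{\,i}$ with $Q_i$ monic of fixed degrees. The multiplicities of the roots are given in the table.
\item[(M3)] Start from $A_3{+}A_2{+}A_1$ in $E_7$, where $b=z^3+b_1z+b_0$, or from $D_5{+}A_2$ in $E_8$, where $a_4=0$ and we leave out the term $b_3z^3$ of $b$. Let $P$ be the space of factorizations $(a,b)=(QC,QH)$, with $Q$ monic and quadratic.
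\item[(M4)] Start from $A_3{+}A_2{+}A_1$ in $E_8$. Let $P$ be the space of factorizations
$$x^3+x(b_0+b_1z+b_2z^2)+(a_0+\dots+a_3z^3)=(x+H_1)(x+H_2)(x+H_3),$$
where the $H_i$ are polynomials of degree at most one in $z$, with sum zero.
\end{itemize}

The last two models are slight variants.

\begin{itemize}
\item[(M5)] Start from $2A_2{+}2A_1$ in $E_8$, where $a_4=0$, and substitute
$$a=Q^2H+t\,Qa'+t^2a'',\qquad b=Qb'+t\,b''.$$
Here $Q$ is monic and quadratic, $H$ is the monic linear polynomial determined by $a_4=0$, and $a',a'',b',b''$ have degree at most one. The codimension increases by $6$. Varying $Q$ by $-tu$ gives the two fields. They send $(a',a'',b'')$ to $(2uH,ua',ub')$ modulo $Q$.
\item[(M6)] Start from the model of $E_6(a_3)$ in $E_8$ and substitute $a_3=a_4^2/4+t\,v'$. The codimension increases by $1$, and the field $\p_z$ acquires the term $\frac32a_4\p_{v'}$.
\end{itemize}

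In all these cases it is still true that $\{\Omega_M=0\}=\Sigma$ and that $Y_M$ is the common kernel of the fields.

\subsection{}\label{sstables}
For general $\lambda\in\h_w$, the valuation of a root at $\lambda$ is the least $a$ such that the root is nonzero on $\h_a$. By Galois conjugation, $1/a$ is an integer. The \emph{chain} of $w$ is the sequence
$$m_1,\Phi_1,m_2,\Phi_2,\dots,m_k$$
such that the roots of $\Phi_{i-1}\setminus\Phi_i$ have valuation $1/m_i$, with $\Phi_0=\Phi$ and $\Phi_k=\varnothing$. We set $m:=m_1$.

For the following orbits, we take the free model in which a coefficient of degree $i$ has order $\lceil i/m\rceil$. The value of $m$ precedes each orbit.

\begin{itemize}
\item[$E_6$:] 12: $E_6$; 9: $E_6(a_1)$; 8: $D_5$; 6: $E_6(a_3)$; 5: $A_4{+}A_1$; 4: $D_4(a_1)$; 3: $2A_2{+}A_1$; 2: $3A_1$; 1: $0$.
\item[$E_7$:] 18: $E_7$; 14: $E_7(a_1)$; 12: $E_7(a_2)$; 10: $E_7(a_3)$; 9: $E_6(a_1)$; 8: $E_7(a_4)$; 7: $A_6$; 6: $E_7(a_5)$; 5: $A_4{+}A_2$; 4: $A_3{+}A_2{+}A_1$; 3: $2A_2{+}A_1$; 2: $4A_1$; 1: $0$.
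\item[$E_8$:] 30: $E_8$; 24: $E_8(a_1)$; 20: $E_8(a_2)$; 18: $E_8(a_3)$; 15: $E_8(a_4)$; 14: $E_8(b_4)$; 12: $E_8(a_5)$; 10: $E_8(a_6)$; 9: $E_8(b_6)$; 8: $A_7$; 7: $A_6{+}A_1$; 6: $E_8(a_7)$; 5: $A_4{+}A_3$; 4: $2A_3$; 3: $2A_2{+}2A_1$; 2: $4A_1$; 1: $0$.
\end{itemize}

For these orbits $\Phi_1$ is empty, with the following exceptions. In $E_6$ it is $A_1$ for $m=5$. In $E_7$ it is $3A_1$ for $m=12,8,4$ and $A_2$ for $m=10,5$. In $E_8$ it is $A_2$ for $m=18,9$ and $A_1$ for $m=14,7$.

The other $97$ orbits are in the three tables below. The class $w_e$ is taken from \cite{Lu} and written in Carter's notation \cite{Ca}. It is omitted when it has the same name and the same Levi subalgebra as $e$. The symbol $\subset$ indicates the Levi subalgebra in which it is elliptic, when this is not clear from its name.

The orders are listed as $a_0a_1\ldots|\,b_0b_1\ldots|\,c_0c_1|\,l_0l_1\ldots$, and numbers above $9$ are in parentheses. The last column describes the fields which remain after elimination.

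\begin{itemize}
\item A dash means that the model is free.
\item $V_i+V_j+\cdots$ means that one field remains. In suitable coordinates it is linear, with nontrivial Jordan blocks of sizes $i+1,j+1,\dots$. So $Y_M$ is a polynomial algebra over the algebra of joint covariants of binary forms of degrees $i,j,\dots$.
\item R means that two fields remain. They add to a quadratic polynomial in $z$ the multiples of an invariant linear one.
\item L means that the remaining fields are the $u\p_y$, with $\dim\mathcal L\ge3$.
\item S marks three rows which are written out in Section \ref{smain}. In the other monomial rows the remaining fields are listed.
\end{itemize}
The orbits of Theorem \ref{tmain} are marked with a dot.

{\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{longtable}{MMMMMM}
\caption{Type $E_6$}\\
e&d_e&w_e&\text{chain}&\text{orders}&\text{fields}\\\hline
A_5&4&A_5{+}A_1&6,A_2,2&3211|211|11&-\\
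D_5(a_1)&4&&6,2A_2,4&3221|211|11|11&-\\
D_4&6&&6,2A_2,2&3322|221|11|11&-\\
A_4&6&&5,A_1,1&4321|211|11&2V_1\\
A_3{+}A_1&8&A_3{+}2A_1\subset D_5&4,A_3,2&4321|321|11&V_1\\
\ex A_3&10&&4,A_3,2,2A_1,1&5432|321|11|21&V_2+V_1\\
A_2{+}2A_1&11&&3,2A_2,2&5432|321|21|21&-\\
\ex 2A_2&12&&3,A_2,1&6421|421|21&V_2+V_1\\
\ex A_2{+}A_1&13&&3,2A_2,2,A_2,1&6432|421|21|31&3V_1\\
A_2&15&&3,2A_2,1&6543|432|21|211&-\\
\ex 2A_1&20&&2,A_3,1&8642|531|21&V_2+2V_1\\
A_1&25&&2,A_5,1&9753|642|31|421&-
\end{longtable}

\begin{longtable}{MMMMMM}
\caption{Type $E_7$}\\
e&d_e&w_e&\text{chain}&\text{orders}&\text{fields}\\\hline
E_6&3&&12,3A_1,3&22211|111|11&-\\
D_6&4&D_6{+}A_1&10,A_2,2&32111|211|11&-\\
D_5{+}A_1&6&&8,3A_1,2&33221|211|11&-\\
D_6(a_1)&6&&8,3A_1,4,A_1,1&43211|211|11&2V_1\\
D_5&7&&8,3A_1,2,A_1,1&43221|211|11&-\\
E_6(a_3)&8&E_6(a_2)&6,3A_1,3&43221|221|11&-\\
D_6(a_2)&8&D_6(a_2){+}A_1&6,A_2,2&43211|321|11&V_1\\
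A_5{+}A_1&9&A_5{+}A_2&6,D_4,3&43211|321|21&-\\
(A_5)'&9&A_5{+}A_1\subset E_6&6,A_2{+}3A_1,3,A_2,2&\text{(M1)}&-\\
D_5(a_1){+}A_1&9&&6,A_5,4,A_1,2&43221|321|11&-\\
D_5(a_1)&10&&6,A_5,4,A_1,1&54321|321|11|21&\text{R}\\
D_4{+}A_1&12&D_4{+}3A_1&6,A_5,2&54321|321|11&-\\
\ex (A_5)''&12&&6,D_4,3,A_2,1&64211|421|21&V_2+V_1\\
D_4&15&&6,A_5,2,3A_1,1&65432|321|11&-\\
A_4{+}A_1&11&&5,A_2,2&54321|321|21|21&\text{R}\\
\ex A_4&13&&5,A_2,1&64221|421|21&V_2+V_1\\
A_3{+}A_2&14&2A_3\subset D_6&4,3A_1,2,A_1,1&64321|421|21&2V_1\\
D_4(a_1){+}A_1&15&&4,3A_1,2,2A_1,1&\text{(M3)}&\\
D_4(a_1)&16&&4,3A_1,1&65432|321|21&-\\
A_3{+}2A_1&16&A_3{+}3A_1\subset D_5{+}A_1&4,D_4{+}A_1,2&65321|431|21&2V_1\\
(A_3{+}A_1)'&17&A_3{+}2A_1\subset D_5&4,D_4{+}A_1,2,A_1,1&65432|431|21&V_1\\
\ex (A_3{+}A_1)''&20&&4,D_4{+}A_1,2,A_3,1&86421|531|21&\p_x,\p_z\\
\ex A_3&21&&4,D_4{+}A_1,2,A_3{+}A_1,1&86432|531|21&2V_2\\
\ex 2A_2&21&&3,A_2,1&86421|532|21&V_2+V_1\\
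A_2{+}3A_1&21&&3,A_5,2&76431|532|21&-\\
A_2{+}2A_1&22&&3,A_5,2,A_1,1&86431|532|21&-\\
\ex A_2{+}A_1&25&&3,A_5,2,A_3,1&97531|642|31|421&\text{L}\\
A_2&30&&3,A_5,1&(10)8642|642|21&-\\
(3A_1)'&31&4A_1\subset D_4&2,3A_1,1&(10)8642|642|31&-\\
\ex (3A_1)''&36&&2,D_4,1&(12)9631|852|41&V_3+V_2\\
\ex 2A_1&37&&2,D_4{+}A_1,1&(12)9642|852|41&2V_2+V_1\\
A_1&46&&2,D_6,1&(14)(11)852|963|41&-
\end{longtable}

\begin{longtable}{MMMMMM}
\caption{Type $E_8$}\\
e&d_e&w_e&\text{chain}&\text{orders}&\text{fields}\\\hline
E_7&4&E_7{+}A_1&18,A_2,2&32111|2111|11&-\\
E_7(a_1)&6&&14,A_1,1&43211|2111|11&2V_1\\
D_7&7&D_8(a_1)&12,2A_2,4&\text{(M1)}&-\\
E_8(b_5)&7&E_8(a_7)&12,D_4,6&33211|2211|11&-\\
E_7(a_2)&8&E_7(a_2){+}A_1&12,D_4,6,A_2,2&43211|3211|11&V_1\\
E_6{+}A_1&9&E_6{+}A_2&12,D_4,3&43211|3211|21&-\\
\ex E_6&12&&12,D_4,3,A_2,1&64211|4211|21&V_2+V_1\\
D_7(a_1)&9&D_8(a_2)&10,A_4,6,A_1,2&43221|3211|11&V_1\\
E_7(a_3)&10&&10,A_4,6,A_1,1&54321|3211|11|21&\text{S}\\
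\ex D_6&12&D_6{+}2A_1&10,A_4,2&54321|3211|11&V_2+2V_1\\
E_6(a_1){+}A_1&11&&9,A_2,2&54321|3211|21|21&\text{R}\\
\ex E_6(a_1)&13&&9,A_2,1&64221|4211|21&V_2+V_1\\
D_7(a_2)&12&&8,D_4,6&44321|3211|21&-\\
D_5{+}A_2&13&A_7{+}A_1&8,D_4,4,2A_1,2&54321|3211|21&-\\
E_7(a_4)&14&A_7\subset E_7&8,D_4,4,2A_1,2,A_1,1&64321|4211|21&2V_1\\
D_6(a_1)&15&&8,D_4,4,2A_1,1&\text{(M3)}&\\
D_5{+}A_1&16&D_5{+}2A_1\subset D_7&8,D_4,2&65321|4311|21&2V_1\\
\ex D_5&20&&8,D_4,2,A_3,1&86421|5311|21&\p_x,\p_z\\
A_6&15&&7,A_1,1&64321|4221|21&2V_1\\
E_7(a_5)&17&E_7(a_4){+}A_1&6,A_2,2&\text{(M2)}\ \ 2,1,1,1&\\
D_6(a_2)&18&2D_4&6,2A_2,2&\text{(M2)}\ \ 2,2,1&\\
E_6(a_3){+}A_1&18&E_6(a_2){+}A_2&6,D_4,3&\text{(M2)}\ \ 3,1,1&\\
A_5{+}A_1&19&A_5{+}A_2{+}A_1&6,D_4{+}A_2,3,A_2,2&\text{(M2)}\ \ 3,2&\\
D_5(a_1){+}A_2&19&D_5(a_1){+}A_3&6,E_6,4&\text{(M2)}\ \ 4,1&\\
\ex E_6(a_3)&21&E_6(a_2)&6,D_4,3,A_2,1&86421|5321|21&\p_x,\p_z\\
D_4{+}A_2&21&D_4{+}A_3\subset D_7&6,E_6,4,A_3,2&76431|5321|21&\p_x,\p_z\\
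\ex A_5&22&A_5{+}A_1\subset E_6&6,D_4{+}A_2,3,2A_2,2,A_2,1&\text{(M6)}&\\
\ex D_5(a_1){+}A_1&22&&6,E_6,4,A_3,2,A_1,1&86431|5321|21&\p_x,\p_z\\
\ex D_5(a_1)&25&&6,E_6,4,A_3,1&97531|6421|31|421&\text{L},\p_z\\
\ex D_4{+}A_1&28&D_4{+}4A_1&6,E_6,2&97531|6421|31&V_4+V_2\\
\ex D_4&36&&6,E_6,2,D_4,1&(12)9631|8521|41&V_3+V_2\\
A_4{+}A_2{+}A_1&22&&5,A_4,3,A_1,2&76432|5321|21&2V_1\\
\ex A_4{+}A_2&23&&5,A_4,3,A_1,1&86432|5321|21&V_2+V_1\\
\ex A_4{+}2A_1&24&&5,A_4,2&86532|5421|31|421&\text{S}\\
\ex A_4{+}A_1&26&&5,A_4,2,A_2,1&97532|6421|31|421&\text{L}\\
\ex A_4&30&&5,A_4,1&(10)8642|6421|21&\p_x,z\p_x\\
D_4(a_1){+}A_2&28&&4,D_4,3&87532|6421|31&-\\
A_3{+}A_2{+}A_1&29&2A_3{+}2A_1&4,D_4,2&97532|6421|31&-\\
\ex A_3{+}A_2&31&2A_3\subset D_6&4,D_4,2,2A_1,1&(10)8642|6421|31&\p_x,z\p_x\\
\ex D_4(a_1){+}A_1&32&&4,D_4,2,3A_1,1&\text{(M4)}&\\
A_3{+}2A_1&34&A_3{+}4A_1\subset D_7&4,D_6,2&(10)8642|7531|31&\text{R}\\
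\ex D_4(a_1)&37&&4,D_4,1&(12)9632|8521|41&V_3+V_2\\
\ex A_3{+}A_1&38&A_3{+}2A_1\subset D_5&4,D_6,2,A_3,1&(12)9642|8531|41&\text{S}\\
\ex A_3&46&&4,D_6,2,D_5,1&(14)(11)852|9631|41&\p_x,z\p_x,\p_z\\
\ex 2A_2{+}A_1&39&3A_2\subset E_6&3,A_2,1&(12)9642|8531|42&V_2+V_1\\
\ex 2A_2&42&&3,2A_2,1&\text{(M5)}&\\
\ex A_2{+}3A_1&43&A_2{+}4A_1\subset D_4{+}A_2&3,E_6,2&(12)(10)752|8631|42&3V_1\\
\ex A_2{+}2A_1&47&&3,E_6,2,A_3,1&(14)(11)852|9631|42&\p_x,\p_z\\
\ex A_2{+}A_1&52&&3,E_6,2,A_5,1&(15)(12)963|(10)741|52|7421&\text{L}\\
\ex A_2&63&&3,E_6,1&(18)(14)(10)62|(12)841|62&V_4+V_2\\
\ex 3A_1&64&4A_1\subset D_4&2,D_4,1&(18)(14)(10)63|(12)841|62&V_3+V_2\\
\ex 2A_1&74&&2,D_6,1&(20)(16)(12)84|(13)951|62&\p_x,z\p_x\\
\ex A_1&91&&2,E_7,1&(24)(19)(14)94|(16)(11)61|83&V_4+V_3
\end{longtable}
}

In $E_7$, the class $2A_3$ is listed in \cite{Lu} as $D_4(a_1){+}2A_1$.

\subsection{}
The next proposition is checked row by row. We describe the computation, which is the same for all rows, and carry it out on an example.

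\begin{prop}\label{ptable}
Let $M$ be the model attached above to $e$.
\begin{enumerate}
\item[(i)] It is a model of $e$.
\item[(ii)] It is complete.
\item[(iii)] Each prime divisor contained in $\Sigma$ has an equation in $K_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) In every case, \eqref{ecodim} and Subsection \ref{ssother} give $\codim\Z_M=\ell+d_e$. For the orders $\lceil i/m\rceil$, the set $\Z_M$ consists of all arcs whose roots have valuation at least $1/m$. So it contains $\Z_{w_e}$, and the two are equal. For the rows of the tables, we compute the type of a general arc of $\Z_M$.

Recall from \cite{Lo,Sl} that the singularities of the surface over $\chi(\lambda)$ are given by the roots vanishing at $\lambda$. The vanishing cycles are the roots, and their periods for $dx\,dy\,dz/dF$ are the values of the roots at $\lambda$. The type of an arc is its monodromy.

Give weight $1$ to $t$ and weights $\nu=(\nu_x,\nu_y,\nu_z)$ to $x,y,z$. Let $N$ be the least weight of a term of $F$. After rescaling, the family becomes a deformation of the surface defined by the terms of weight $N$. The periods are divided by $t^a$, where $a=\nu_x+\nu_y+\nu_z-N$.

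Begin with the degrees of $x,y,z$ divided by $m$, so that $a=1/m$. The singularities of the resulting surface give $\Phi_1$. At each of them, increase $\nu$ by a multiple of weights which make the singularity quasi-homogeneous, until new terms of weight $N$ appear. This gives the next valuation and the next singularities, and so on until the surfaces are smooth.

At each step, the monodromy acts on the surface by the diagonal automorphism $e^{2\pi i\nu}$. Consider the kernel of the map from the Jacobian algebra of the old singularity to those of the new ones. The differential of the period map identifies it with the orthogonal of $\Phi_i$ in the span of $\Phi_{i-1}$. So the eigenvalues of the monodromy on this orthogonal are those of $e^{2\pi i\nu}$ on the forms $\mu\,dx\,dy\,dz/F^2$, with $\mu$ in the kernel. This is the argument of Springer \cite{Sp}.

For example, take the row $A_4{+}A_2{+}A_1$ of $E_8$. The orders add up to $36$, and $n_D=3,1,2$ for $D=\p_x,z\p_x,\p_z$. So the codimension is $30$. The three steps are
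$$\begin{array}{llll}
\nu=(2,3,\frac65),&y^2+x^3+c_0x^2+z^5,&a=\frac15,&\text{one point }A_4;\\[2pt]
\nu=(\frac73,\frac{10}3,\frac43),&y^2+c_0x^2+b_1xz+a_2z^2+z^5,&a=\frac13,&\text{one point }A_1;\\[2pt]
\nu=(\frac52,\frac72,\frac32),&y^2+c_0x^2+b_1xz+a_2z^2+a_0,&a=\frac12,&\text{smooth.}
\end{array}$$
They contribute the primitive fifth roots of unity, the three cube roots of unity, and $-1$. Thus $\val\Delta=220/5+18/3+2/2=51$ and $\delta=(51-7)/2=22$.

In each row this procedure yields the chain in the table, the eigenvalues of $w_e$, and $\delta=d_e$. By Lemma \ref{lcodim}, $\Z_M=\Z_w$ for a class $w$ with these eigenvalues and this chain. The eigenvalues determine the class, except for Carter's primed pairs \cite{Ca}, and for those which occur here the chain does. Hence $w=w_e$.

(ii) We apply Lemma \ref{lmodel}(i). The case of a free model is clear. For (M2)--(M5), take the arcs on which $p$, or $Q$ in (M5), is constant. They have the same image as all arcs, and they are finite over it.

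Consider a monomial model. Its arcs are obtained from arcs $c$ of a fixed slice $\cc\subset\mathcal P$ by substitutions \eqref{esub} with parameters in $t\OO$. The flow of $t^{n_D}\OO D$ preserves the model. So we do not change the image if we require the parameter attached to each $D$ to be a polynomial in $t$ of degree less than $n_D$. This defines a closed subscheme of $M_\infty$, which is positively graded and of finite type over $\cc_\infty$. It is finite provided that all the parameters vanish when $c=0$.

So suppose that the coefficients of $F_0(x+\alpha z+\beta,y+u,z+\eta)$ vanish to the prescribed orders. For $E_8$ and $\mathcal L=0$, these coefficients include
$$c_1=3\alpha,\quad b_2=3\alpha^2,\quad c_0=3\beta,\quad b_0=3\beta^2,\quad a_4=5\eta,\quad a_3=\alpha^3+10\eta^2,\quad a_0=\beta^3+\eta^5 .$$
In each row they force the parameters to vanish one after the other. In the example above, $\alpha=0$ from the start, $a_4$ has order at least $2$ so $\eta=0$, and $b_0$ has order at least $5$ so $\beta=0$. Type $E_6$ is similar. In type $E_7$ one gets $\alpha=0$ from $a_4=\alpha$ or $c_1=3\alpha$, and then uses
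$$c_0=3\beta,\quad a_3=\beta,\quad b_2=3\eta,\quad b_1=3\eta^2,\quad b_0=3\beta^2+\eta^3,\quad a_0=\beta^3+\beta\eta^3 .$$

Now let $\mathcal L\neq0$. In types $E_7$ and $E_8$ we have $l=2u$, so $u$ vanishes to the orders of $l$. Hence $u^2$ does not affect the lowest terms used above, if we use $b_0$ or $a_3$ for $\beta$. Once $\alpha=\beta=\eta=0$, the coefficients of $u^2$ force $u=0$. In the rows $A_3$ and $A_2{+}A_1$ of $E_6$, the coefficients $a_3$ and $a_2$ force $u=0$, and then $b_0$ and $l_0$ force $\beta=\eta=0$.

Finally, the arcs of (M6) form a closed subscheme of those of $E_6(a_3)$ which is stable under the flows. So the same subscheme can be used.

(iii) The set $\Sigma$ contains a divisor only for (M2), for the rows $V_1$, and for $A_3{+}A_1$ in $E_8$; see Section \ref{smain}. For (M2), the divisors come from $P$. The map $\psi$ is birational onto its image, so $\C[P]\subset K_0$. In the other cases the divisor is given by one coordinate $s$. It is $b_2$ for $(A_3{+}A_1)'$ in $E_7$, $c_1$ for $A_3{+}A_1$ in $E_8$, and $c_0$ otherwise. Completing the cube shows that $s^2$ and $s^3$ are of the form $\ini(q)$. Hence $s\in K_0$.
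\end{proof}

\section{Proof of Theorem \ref{tstruct}}\label{sstruct}

\subsection{}
Let $M$ be the model of $e$. We can assume that $e\ne0$. By Propositions \ref{ptable} and \ref{pcompare}, $Y_e$ is an integral extension of $Y_M$. We have to find the subalgebras $B_1$ and $B_2$ of Proposition \ref{pbase}.

Every coordinate of $M$ has order at least $1/m$ times its degree. Let $B_1^\circ$ be the span of the bihomogeneous elements of $Y_M$ for which equality holds. Only the fields with $m\,n_D=\deg D$ move the coordinates satisfying this equality, and all these fields are eliminated. So $B_1^\circ$ is generated by part of a coordinate system of $M$.

By completeness and bihomogeneity, $B_1^\circ$ is integral over the subalgebra generated by the elements $\ini(q)$ which it contains. This subalgebra is the coordinate ring of $\chi(\h_{1/m})$. In particular, $\dim B_1^\circ=\dim\h_{1/m}$.

\begin{lemma}\label{ladj}
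Let $e'$ be adjacent to $e$. Then some nonzero element $\ini(q)$ of $B_1^\circ$ vanishes on $\Z_{e'}$, unless $(e,e')$ is one of the following six pairs. For these, the last column gives a nonzero element of $K_0\cap Y_M$ vanishing on the divisors of Proposition \ref{psing} attached to $e'$.
$$\begin{array}{llll}
\g&e&e'&\\\hline
E_7&E_7(a_3)&D_6&a_0\\
E_8&E_8(a_3)&E_7&a_0\\
E_8&E_8(b_5)&E_7(a_2)&4b_0^3+27a_0^2\\
E_8&E_7(a_2)&E_6{+}A_1&c_0\\
E_8&D_7(a_2)&D_5{+}A_2&a_0\\
E_8&D_4(a_1){+}A_2&A_3{+}A_2{+}A_1&a_0
\end{array}$$
There is one further exception, in the model {\rm(M3)} of $E_8$: the pair $(D_6(a_1),D_5{+}A_1)$, with the element $H^2\,{\rm disc}\,Q$.
\end{lemma}

\begin{proof}
Suppose first that the chains of $w_e$ and $w_{e'}$ do not begin with the same pair $(m,\Phi_1)$. The coefficient of $t^{1/m}$ then maps $\Z_{e'}$ into a proper closed cone of $\chi(\h_{1/m})$. This gives the required element.

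Suppose that they begin with the same pair. The tables display all such pairs of orbits with $d_{e'}=d_e+1$. The orbit $Ge$ meets a Levi subalgebra if and only if the latter contains a conjugate of the Bala--Carter Levi subalgebra of $e$. This condition leaves only the pairs of the statement. For each of them, the model of $e'$ imposes the vanishing of the stated leading coefficient. For $E_7(a_2)$ the cubic $x^3+b_0x+a_0$ acquires a double root, and for $E_6{+}A_1$ a triple root. For $D_5{+}A_1$ the quadratic $b=QH$ acquires a double root.
\end{proof}

For the first members $e$ of these seven pairs, let $B_2$ be generated by $a_0$, by $a_0$ and $b_0$, by $c_0$, or by the coefficients of $Q$, according to the case. For all other orbits, set $B_2:=\C$. The generators of $B_1^\circ$ and $B_2$ are distinct members of a coordinate system of $M$. Note that the constant $H$ of the last pair lies in $B_1^\circ$.

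\begin{lemma}\label{lface}
Suppose that $\dim B_1^\circ>2$ and that $(\g^e)^*$ contains a divisor of singular forms. Then the algebraic closure of $B_1^\circ$ in ${\rm S}(\g^e)$ is a polynomial algebra.
\end{lemma}

\begin{proof}
The nonzero orbits with $\dim\h_{1/m}>2$ are:
\begin{itemize}
\item[$E_6$:] $2A_2{+}A_1$, $3A_1$;
\item[$E_7$:] $E_7(a_5)$, $2A_2{+}A_1$, $4A_1$, $(3A_1)'$, $(3A_1)''$;
\item[$E_8$:] $E_8(a_7)$, $E_7(a_5)$, $2A_3$, $2A_2{+}2A_1$, $2A_2{+}A_1$, $4A_1$, $3A_1$.
\end{itemize}
Let $e'$ be attached to a divisor of singular forms by Proposition \ref{psing}. If $e'$ had a smaller $m$ than $e$, all generators of $B_1^\circ$ would vanish on the divisor. By Lemma \ref{lheight} they would lie in a prime of height one of the factorial ring $Y_M$, which is impossible. So $e'$ has the same $m$, and $d_{e'}=d_e+1$.

By the tables, $e$ is then $(3A_1)''$ or $E_7(a_5)$ in $E_7$, or $E_8(a_7)$ or $E_7(a_5)$ in $E_8$. The first case is excluded because $(3A_1)''$ does not meet a Levi subalgebra of type $2A_1$. In the other three cases $m=6$, and $B_1^\circ$ has dimension $3$, $4$, $3$ respectively. The largest eigenvalue of ${\rm ad}\,h$ is $10$, and its eigenspace $\g(10)$ has dimension $3$, $4$, $3$ respectively. The elements of ${\rm S}(\g^e)$ whose degree is six times their order form the algebra ${\rm S}(\g(10))$. So this algebra is the algebraic closure of $B_1^\circ$.
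\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{tstruct}]
If there is no divisor of singular forms, take $B_1=B_2=\C$. Otherwise take $B_1:=B_1^\circ$, with $B_2$ as above. We apply Proposition \ref{pbase} to $Y_M\subset\C[M]$ and $Y_e\subset{\rm S}(\g^e)$.

The algebra $Y_M$ is factorially closed in $\C[M]$, so its primes of height one are principal. Condition (1) therefore follows from Lemma \ref{lheight}. Condition (2) follows from Propositions \ref{pcompare} and \ref{psing} and from Lemma \ref{ladj}. Condition (3) is Lemma \ref{lface}.
\end{proof}

\section{Proof of Theorem \ref{tmain}}\label{smain}

By Theorem \ref{tstruct}, it remains to decide for each model whether $Y_M$ is polynomial.

\begin{lemma}\label{lyes}
If $e$ is not in the lists of Theorem \ref{tmain}, then $Y_M$ is polynomial.
\end{lemma}

\begin{proof}
This is clear for the free models. For the rows $V_1$, $2V_1$ and R, Lemma \ref{lpos} applies with $N$ of rank at most one. The same holds for $D_4{+}A_2$ in $E_8$, whose fields are
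$$2c_0\p_{b_0}+b_1\p_{a_1},\qquad b_1\p_{b_0}+2a_2\p_{a_1}+4a_4\p_{a_3}.$$
For (M2), take $R=\C[P]$. Either $\dim P\le2$, or $\dim P=3$ and $N$ has rank one.

For (M3), take $R=\C[P]$ and set $T:=R[z]/(Q)$. The cokernel of $d\psi$ is $T^2/T(C,H)$, and $N$ is its dual over $R$. As ${\rm Hom}_R(T,R)\simeq T$, the module $N$ is the module of relations between $C$ and $H$ in $T$. Now $T$ is a polynomial algebra in which $C$ and $H$ are coprime. So $N\simeq T$ is free over $R$.

There remains $E_7(a_3)$ in $E_8$. The fields $\p_y$ and $z\p_y$ are as in case R. Taking their invariants replaces $a_0,a_1,a_2$ by the resultant $\rho=l_1^2a_0-l_0l_1a_1+l_0^2a_2$. On the resulting polynomial algebra, $\p_x$ acts by
$$2c_0\p_{b_0}+(l_1^2b_0+r)\p_\rho,\qquad r:=l_0^2b_2-l_0l_1b_1 .$$
After inverting $c_0$, its kernel is generated by $4c_0\rho-l_1^2b_0^2-2rb_0$ and the coordinates other than $b_0$ and $\rho$. Apart from $c_0$ itself, these elements remain algebraically independent modulo $c_0$. So they generate the kernel.
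\end{proof}

In all the cases of this proof, other than $V_1$ and (M2), the set $\Sigma$ is empty or has codimension $2$.

\begin{lemma}\label{lno}
If $e$ is in the lists of Theorem \ref{tmain}, then $Y_M$ is not polynomial.
\end{lemma}

\begin{proof}
We use Lemma \ref{lneg}.

(a) In the $22$ marked rows of the form $V_i+V_j+\cdots$, the set $\Sigma$ is a linear subspace of codimension $i+j+\cdots\ge3$.

(b) Consider the nine marked rows whose fields are listed among $\p_x$, $z\p_x$, $\p_z$. A nonzero combination of the listed fields not involving $\p_z$ vanishes exactly where the linear field $\p_x$ does. When $\p_z$ is listed, a combination involving it has rank at least that of $\p_z$, as one sees by rescaling $x$. Up to a scalar, these combinations depend on one parameter, or on two for $A_3$. The ranks are as follows; the first column concerns $E_7$ and the others $E_8$.
$$\begin{array}{c|ccccccccc}
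&(A_3{+}A_1)''&D_5&E_6(a_3)&D_5(a_1){+}A_1&A_2{+}2A_1&A_3&A_4&A_3{+}A_2&2A_1\\\hline
\p_x&4&4&3&3&4&5&4&3&6\\
\p_z&5&5&4&4&6&7&&&
\end{array}$$
In the last three cases, a combination involving the eliminated field $\p_z$ vanishes nowhere. This is immediate for $A_4$ and $A_3{+}A_2$. For $2A_1$, it would force $F-y^2-x^3$ to be a polynomial of degree at most two in some $x-\alpha z^2-\beta z$, contrary to the presence of $z^5$. In all nine cases, $\Sigma$ is therefore nonempty and has codimension at least $3$. For (M6), the equations of $\Sigma$ are those of $E_6(a_3)$ with $a_4$ in place of $a_3$, so $\Sigma$ has codimension $3$.

(c) Consider the four rows L. Suppose that the field $(\alpha z+\beta)\p_x+\eta\p_z+u\p_y$ vanishes at a point. Its component along $c_1$ gives $\alpha=0$. Next we get $\eta=0$:
\begin{itemize}
\item for $A_2{+}A_1$ in $E_7$, from the component along $b_2$;
\item for $A_4{+}A_1$, from the component along $a_4$;
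\item for $A_2{+}A_1$ in $E_8$, from the components along $l_1$ and $a_4$;
\item for $D_5(a_1)$, from the component along $a_3$, provided that $a_4\neq0$.
\end{itemize}
If $\beta\ne0$, the component along $l_0$ gives $l_2=0$, and then the one along $c_0$ gives $\beta=0$. So $\beta=0$ and $lu=0$. Hence $\{l=0\}$ is an irreducible component of $\Sigma$, of codimension $3$ or $4$. For $D_5(a_1)$, any other component lies in $a_4=0$, and on it $l$ divides a derivative of the cubic part of $F$. So it is not a divisor.

(d) For (M5), $\Sigma$ is the set where $Q$, $H$, $a'$ and $b'$ have a common root. It has codimension $3$.

(e) For $A_3{+}A_1$ in $E_8$, the field $z\p_x$ is $2c_1\p_{b_2}$. We may replace it by $\p_{b_2}$ without changing $Y_M$. The other two fields are
$$3\p_{c_0}+2c_0\p_{b_0}+2c_1\p_{b_1}+b_0\p_{a_0}+b_1\p_{a_1},\qquad c_1\p_{c_0}+b_1\p_{b_0}+a_1\p_{a_0}+2a_2\p_{a_1}.$$
They are dependent exactly on $c_1=b_1=a_1=a_2=0$, which has codimension $4$.

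(f) For $A_4{+}2A_1$ in $E_8$, eliminate $z\p_x$ and $\p_z$ by setting $c_1=a_4=0$. The other fields are
\begin{align*}
z\p_y&=l_1\p_{a_2}+l_2\p_{b_1},&\p_y&=2\p_{l_0}+l_0\p_{a_0}+l_1\p_{a_1}+l_2\p_{b_0},\\
x\p_y&=l_2\p_{c_0}+l_1\p_{b_1},&\p_x&=3\p_{c_0}+l_2\p_{l_0}+b_0\p_{a_0}+b_2\p_{a_2}.
\end{align*}
They are dependent exactly on $l_1=l_2=0$. By Lemma \ref{lpos}, taking the invariants of the two fields on the left replaces $c_0,b_1,a_2$ by $\rho=l_1^2c_0-l_1l_2b_1+l_2^2a_2$. Then eliminate $\p_y$ by setting $l_0=0$. We find that $Y_M$ is the kernel of the derivation
$$(3l_1^2+l_2^2b_2)\p_\rho-\tfrac12l_2^2\p_{b_0}-\tfrac12l_1l_2\p_{a_1}+b_0\p_{a_0}$$
of a polynomial algebra. Its zero set $l_1=l_2=b_0=0$ has codimension $3$.

(g) For (M4), the module $\mathcal Q$ of Subsection \ref{ssder} is pulled back from the module $\mathcal Q_0$ of relative differentials of $\psi$ on $P=\C^4$. The module $\mathcal Q_0$ has four generators. Its support is the union of the three planes $H_i=H_j$, which meet only at the origin. At a general point of each plane, the kernel of $d\psi$ has dimension $2$.

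Suppose that $\mathcal Q_0$ has projective dimension at most $2$. Then it has depth at least $2$ at the origin, so it equals the module of its sections over $P\setminus\{0\}$. It is thus the direct sum of three graded modules, one on each plane. Each of them needs at least two generators, so $\mathcal Q_0$ needs at least six. This is a contradiction.

The cases (a) to (g) account for $22+10+4+1+1+1+1=40$ orbits, which are all those of the lists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Combine Theorem \ref{tstruct} with Lemmas \ref{lyes} and \ref{lno}.
\end{proof}

\begin{thebibliography}{BDDP23}

\bibitem[BDDP23]{BDDP} A.~Balasubramanian, J.~Distler, R.~Donagi and C.~Perez-Pardavila, {\em The Hitchin image in type-D}, arXiv:2310.05880.

\bibitem[BK18]{BK} D.~Baraglia and M.~Kamgarpour, {\em On the image of the parabolic Hitchin map}, Quart. J. Math. {\bf 69} (2018), 681--708.

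\bibitem[BKV22]{BKV} A.~Bouthier, D.~Kazhdan and Y.~Varshavsky, {\em Perverse sheaves on infinite-dimensional stacks, and affine Springer theory}, Adv. Math. {\bf 408} (2022); arXiv:2003.01428.

\bibitem[Ca72]{Ca} R.W.~Carter, {\em Conjugacy classes in the Weyl group}, Compositio Math. {\bf 25} (1972), 1--59.

\bibitem[CDT14]{CDT} O.~Chacaltana, J.~Distler and A.~Trimm, {\em Tinkertoys for the $E_6$ theory}, arXiv:1403.4604.

\bibitem[CM10]{CM} J.-Y.~Charbonnel and A.~Moreau, {\em The index of centralizers of elements of reductive Lie algebras}, Doc. Math. {\bf 15} (2010), 387--421.

\bibitem[CM16a]{CM1} J.-Y.~Charbonnel and A.~Moreau, {\em The symmetric invariants of centralizers and Slodowy grading}, Math. Z. {\bf 282} (2016), 273--339.

\bibitem[CM16b]{CM2} J.-Y.~Charbonnel and A.~Moreau, {\em The symmetric invariants of centralizers and Slodowy grading II}, arXiv:1604.01274.

\bibitem[dG08]{dG} W.A.~de Graaf, {\em Computing with nilpotent orbits in simple Lie algebras of exceptional type}, LMS J. Comput. Math. {\bf 11} (2008), 280--297.

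\bibitem[GKM09]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, {\em Codimensions of root valuation strata}, Pure Appl. Math. Q. {\bf 5} (2009), 1253--1310.

\bibitem[KL88]{KL} D.~Kazhdan and G.~Lusztig, {\em Fixed point varieties on affine flag manifolds}, Israel J. Math. {\bf 62} (1988), 129--168.

\bibitem[Ko63]{Ko} B.~Kostant, {\em Lie group representations on polynomial rings}, Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem[Lo75]{Lo} E.~Looijenga, {\em A period mapping for certain semi-universal deformations}, Compositio Math. {\bf 30} (1975), 299--316.

\bibitem[Lu12]{Lu} G.~Lusztig, {\em From conjugacy classes in the Weyl group to unipotent classes, II}, Represent. Theory {\bf 16} (2012), 189--211; arXiv:1104.0196.

\bibitem[Mu61]{Mu} D.~Mumford, {\em The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES {\bf 9} (1961), 5--22.

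\bibitem[OV10]{OV} A.I.~Ooms and M.~Van den Bergh, {\em A degree inequality for Lie algebras with a regular Poisson semi-center}, J. Algebra {\bf 323} (2010), 305--322.

\bibitem[PPY07]{PPY} D.I.~Panyushev, A.~Premet and O.~Yakimova, {\em On symmetric invariants of centralisers in reductive Lie algebras}, J. Algebra {\bf 313} (2007), 343--391.

\bibitem[Sl80]{Sl} P.~Slodowy, {\em Simple singularities and simple algebraic groups}, Lecture Notes in Math. {\bf 815}, Springer, 1980.

\bibitem[Sp74]{Sp} T.A.~Springer, {\em Regular elements of finite reflection groups}, Invent. Math. {\bf 25} (1974), 159--198.

\bibitem[Ta75]{Ta} J.~Tate, {\em Algorithm for determining the type of a singular fiber in an elliptic pencil}, in Modular functions of one variable IV, Lecture Notes in Math. {\bf 476}, Springer, 1975, 33--52.

\bibitem[Y06]{Y1} O.~Yakimova, {\em The centralisers of nilpotent elements in classical Lie algebras}, Funct. Anal. Appl. {\bf 40} (2006), 42--51.

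\bibitem[Y07]{Y2} O.~Yakimova, {\em A counterexample to Premet's and Joseph's conjectures}, Bull. London Math. Soc. {\bf 39} (2007), 749--754.

\bibitem[Yu21]{Yu} Z.~Yun, {\em Minimal reduction type and the Kazhdan--Lusztig map}, Indag. Math. {\bf 32} (2021), 1240--1274; arXiv:2010.13642.

\end{thebibliography}
\end{document}
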